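\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[A short proof of long time existence for IMCF]{A short proof of long time existence for inverse mean curvature flows in warped products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Zhou's theorem that, in a warped product whose warping factor satisfies $h'>0$ and $h''\geq 0$, the inverse mean curvature flow of a starshaped, mean convex hypersurface is defined for all time and keeps both properties. Division by the gradient function removes the only uncontrolled coefficient of the linearized equation. One application of the linear weak Harnack inequality then replaces both the curvature estimate and the fully nonlinear regularity theory. The same identities yield Zhou's lower bound for the mean curvature, with a sharp constant, and his convergence theorem.
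\end{abstract}
\maketitle

\section{Introduction}
This article concerns the long time existence of inverse mean curvature flows in warped products. Our aim is to derive it from one differentiation of a scalar equation and from linear parabolic theory.

Let $(N,\sigma)$ be a closed connected Riemannian manifold of dimension $m=n-1\geq 2$, and let $h$ be a smooth positive function on $\R^+$. We write $N\times_h\R^+$ for $N\times\R^+$ with the metric $dr^2+h^2(r)\sigma$. We call a hypersurface \emph{starshaped} if it is the graph of a smooth function on $N$, and \emph{mean convex} if its mean curvature $H$ with respect to the upward unit normal $\vec v$ is positive. The inverse mean curvature flow is
\begin{equation}\label{imcf}
\frac{\pa F}{\pa t}=\frac{\vec v}{H}.
\end{equation}

Gerhardt \cite{Ger90} and Urbas \cite{Urb90} proved long time existence and convergence for starshaped, mean convex hypersurfaces in Euclidean space. Mullins \cite{Mul16} treated $h(r)=r$ with $\Ric_N>0$. Zhou \cite[Theorem 3.1]{Zhou} showed that long time existence requires only $h'>0$ and $h''\geq0$, whatever the curvature of $N$.

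We know of two earlier routes from first order bounds to smoothness. Zhou estimates the second fundamental form, using Simons' identity and the maximum principle for tensors as in \cite{HI08}, and then applies Krylov's theorem on fully nonlinear equations. Scheuer's extension to other speeds \cite{Sch19} also goes through curvature estimates. The second route is the closest to ours. It was taken by Marquardt \cite{Mar13} in Euclidean cones, and by Chen--Mao--Xiang--Xu \cite{CMXX} in cones in warped products with $\Ric_N\geq0$ and growth conditions on $h$. It reaches linear Schauder theory after three separate H\"older estimates: an elliptic estimate for the gradient on each time slice, an interpolation estimate for the gradient in time, and an estimate for the speed by energy methods in the evolving metric.

We keep the last step of the second route and replace its three estimates by one short pointwise argument. Let $W$ be the gradient function of the graph and let $L$ be the linearized operator, without its term of order zero. One coefficient of $L$ is not controlled by first order bounds. However,
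\[
\frac{W\,Lz-z\,LW}{W^2}=P\Big(\frac zW\Big),
\]
where $P$ is $L$ with exactly that term deleted. The upper bound on $LW$ that gives the gradient estimate therefore also produces supersolutions for $P$. This yields the H\"older continuity of the speed and the gradient together, in space and time. No evolution equation for a curvature quantity and no energy estimate is needed.

The paper is arranged as follows. Section 2 recalls the scalar form of the flow and states the textbook results we use. Section 3 proves the main result, Theorem \ref{thm:LT}. In Sections 4 and 5 the same identities give Zhou's lower bound for $H$, in a sharper form, and his convergence theorem. No result of \cite{Zhou} is used in the proofs.

\section{Preliminary Facts}
\subsection{The geometry of graphs}
Choose $\Phi$ with $\Phi'=1/h$. In the variable $s=\Phi(r)$ the ambient metric is $h^2(ds^2+\sigma)$. Put
\[
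b(s)=m\,h'(r),\qquad\text{so that}\qquad b'(s)=m\,h(r)h''(r).
\]
For a graph $r=r(x)$ set
\[
\vp=\Phi(r),\qquad W=\sqrt{1+|D\vp|^2},\qquad a^{ij}=\sigma^{ij}-\frac{\vp^i\vp^j}{W^2}.
\]
Covariant derivatives, norms and raised indices refer to $\sigma$. The eigenvalues of $(a^{ij})$ lie in $[W^{-2},1]$. The graph has area element $h^mW\,d\sigma$ and support function $\omega=\langle h\pa_r,\vec v\rangle=h/W$. Its Weingarten map and mean curvature are given by the usual formulas
\begin{equation}\label{sff}
h^i_j=\frac{h'\delta^i_j-a^{ik}\vp_{kj}}{hW},\qquad H=\frac{b(\vp)-a^{ij}\vp_{ij}}{hW}.
\end{equation}

\subsection{Nonparametric form}
A family of graphs has normal speed $\omega u$, where $u=\vp_t$. Up to tangential diffeomorphisms, obtained by solving an ODE on $N$, a starshaped, mean convex solution of \eqref{imcf} is thus a solution of
\begin{equation}\label{eq}
u=\vp_t=\frac1{H\omega}=\frac{W^2}{b(\vp)-a^{ij}\vp_{ij}}>0 .
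\end{equation}
This equation is parabolic. So every smooth mean convex initial graph has a unique smooth solution on a maximal interval $[0,T)$; see \cite[\S2.5]{Ger06}.

\subsection{Some facts on linear equations}
If $z$ is smooth on $N\times[0,T)$, then $\max_Nz(\cdot,t)$ is locally Lipschitz, and for almost every $t$ its derivative equals $z_t$ at any maximum point. The same holds for the minimum. We use the maximum principle in this form.

For a fixed $(x_0,t_0)\in\R^m\times\R$ and $0<R\leq1$ let
\[
Q_R=B_R(x_0)\times(t_0-R^2,t_0],\qquad Q_R^-=B_R(x_0)\times(t_0-5R^2,t_0-4R^2].
\]
Consider on $Q_{4R}$ an operator $\mathcal P=\pa_t-A^{ij}\pa_i\pa_j-B^i\pa_i$ with $\lambda^{-1}I\leq A\leq\lambda I$ and $|B|\leq\lambda$. We need two facts about smooth functions $v$.

\smallskip
\noindent\emph{The weak Harnack inequality} (\cite{KS80}, \cite[Chapter VII]{Lie96}). There are $p,C>0$, depending only on $m$ and $\lambda$, such that if $v\geq0$ and $\mathcal Pv\geq-k$ in $Q_{4R}$ for a constant $k\geq0$, then
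\begin{equation}\label{WH}
\Big(\frac1{|Q_R^-|}\int_{Q_R^-}v^p\Big)^{1/p}\leq C\Big(\inf_{Q_R}v+kR^2\Big).
\end{equation}

\noindent\emph{The interior Schauder estimate} (\cite[Chapter IV]{Lie96}). For $0<\gamma<1$,
\[
\|v\|_{C^{2+\gamma,1+\gamma/2}(Q_R)}\leq C\big(\|\mathcal Pv\|_{C^{\gamma,\gamma/2}(Q_{2R})}+\|v\|_{C^0(Q_{2R})}\big),
\]
where $C$ depends only on $m,\lambda,\gamma,R$ and the $C^{\gamma,\gamma/2}(Q_{2R})$ norms of $A$ and $B$.

\section{Long time existence}
The goal of this section is the following theorem of Zhou.

\begin{theorem}\label{thm:LT}
Assume $h'>0$ and $h''\geq0$ on $\R^+$. For every starshaped, mean convex initial hypersurface in $N\times_h\R^+$, the flow \eqref{imcf} has a smooth solution $\Sigma_t$ for all $t\geq0$, and every $\Sigma_t$ is starshaped and mean convex.
\end{theorem}

We assume $h'>0$ and $h''\geq0$ from now on, so that $b>0$ and $b'\geq0$.

\subsection{Evolution equations}
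Given a solution of \eqref{eq}, define
\[
Pz=\frac{W^2}{u^2}z_t-a^{ij}z_{ij}-\frac2u\vp^iz_i,\qquad
Lz=Pz+\frac2Wa^{ij}W_iz_j .
\]
On tensors these operators act through covariant derivatives.

\begin{pro}\label{pro:ev}
Let $S=a^{ij}a^{kl}\vp_{ik}\vp_{jl}\geq W^{-4}|D^2\vp|^2$. Then
\begin{align}
Lu&=-b'u,\qquad L\vp_k=-b'\vp_k-E_k,\label{Lu}\\
LW&=-\frac1W\big(S+b'|D\vp|^2+\Ric_N(D\vp,D\vp)\big),\label{LW}
\end{align}
where $|E|\leq C(N,\sigma)|D\vp|$. Moreover, every smooth function $z$ satisfies
\begin{equation}\label{quot}
P\Big(\frac zW\Big)=\frac{W\,Lz-z\,LW}{W^2}.
\end{equation}
\end{pro}

\begin{proof}
Write \eqref{eq} as $b(\vp)-a^{ij}\vp_{ij}-W^2/\vp_t=0$ and vary $\vp$ in a direction $z$. Since $\vp^i\vp_{ij}=WW_j$, the variation $\delta a^{ij}$ satisfies
\[
(\delta a^{ij})\vp_{ij}=-\frac{2W_jz^j}{W}+\frac{2(\vp^iW_i)(\vp^jz_j)}{W^3}=-\frac2Wa^{ij}W_iz_j .
\]
So the linearization of the equation is $L+b'$. Differentiating the equation in $t$, and covariantly in $x$, gives \eqref{Lu} with $E_k=a^{ij}(\vp_{kij}-\vp_{ijk})$. The Ricci identity gives the bound for $E$. It also gives $\vp^kE_k=\Ric_N(D\vp,D\vp)$, because $\vp^i\vp^j\vp^k(\vp_{kij}-\vp_{ijk})=0$.

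As a function of $D\vp$, $W$ has gradient $\vp^k/W$ and Hessian $a^{kl}/W$. By the chain rule $LW=(\vp^kL\vp_k-S)/W$, which is \eqref{LW}.

Finally, for $z=Wv$ the product rule gives
\[
Lz=v\,LW+W\,Lv-2a^{ij}W_iv_j=v\,LW+W\,Pv .\qedhere
\]
\end{proof}

\subsection{Starshapedness}
The first order bounds follow from the maximum principle in the customary way; compare \cite{Ger90,Urb90,Zhou,CMXX}.

\begin{lem}\label{lm:first}
Let $\vp$ solve \eqref{eq} on $[0,T)$ with $T<\infty$, and suppose $0<R_1\leq h(r)\leq R_2$ at $t=0$. Then
\begin{equation}\label{height}
R_1e^{t/m}\leq h(r)\leq R_2e^{t/m},
\end{equation}
$r$ stays in a compact subset of $\R^+$, and $u$, $u^{-1}$, $W$, $b(\vp)$, $b'(\vp)$ are bounded.
\end{lem}

\begin{proof}
At a spatial maximum of $\vp$, \eqref{eq} gives $u\leq1/b$, that is, $\pa_t\log h=h'u\leq1/m$. At a minimum the inequality is reversed. This proves \eqref{height}. Now $r$ increases with $t$, and $h(r)\to\infty$ as $r\to\infty$ since $h'>0$ and $h''\geq 0$. So $r$ stays in a compact set, and $b(\vp)$, $b'(\vp)$ are bounded.

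At a spatial maximum of a function $z$ we have $W^2u^{-2}z_t\leq Lz$, and at a minimum the reverse. Hence \eqref{Lu} and \eqref{LW} give
\begin{align}
\pa_t(u^{-2})&\geq 2b'W^{-2}\geq0&&\text{at a maximum of }u,\label{umax}\\
\pa_t(u^{-2})&\leq 2b'W^{-2}\leq2b'&&\text{at a minimum of }u,\label{umin}\\
\pa_t|D\vp|^2&\leq-2u^2W^{-2}\Ric_N(D\vp,D\vp)&&\text{at a maximum of }W.\label{Wmax}
\end{align}
The first line bounds $u$ and the second bounds $u^{-1}$. The right side of the third is at most $C(N,\sigma)u^2$, so $W$ is bounded too.
\end{proof}

\subsection{The proof of Theorem \ref{thm:LT}}
The next lemma is where \eqref{quot} is used.

\begin{lem}\label{lm:reg}
Let $\vp$ solve \eqref{eq} on $[0,T)$, $T\leq\infty$, and suppose that $u$, $u^{-1}$, $W$, $b(\vp)$, $b'(\vp)$ are at most $\Lambda$. Then there is $\gamma\in(0,1)$ such that $u$, $D\vp$ and $D^2\vp$ are bounded in $C^{\gamma,\gamma/2}(N\times[\tau,T))$ for each $\tau\in(0,T)$.
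\end{lem}

\begin{proof}
Fix finitely many coordinate charts, each relatively compact in a larger one. Choose $R_0\leq1$ with $16R_0^2<\tau$ so that each $x_0\in N$ is the center of a ball of radius $4R_0$ in one of them. Consider the cylinders at $(x_0,t_0)$ with $t_0\in[\tau,T)$ and $R\leq R_0$. The positive constants $c,C$ below depend only on $\Lambda$, $(N,\sigma)$ and the charts. In these coordinates $u^2W^{-2}P$ is uniformly parabolic with bounded coefficients, so \eqref{WH} applies to it.

Let $z$ be either $u$ or $X^k\vp_k$, where $X$ is a coordinate vector field. Then $|z|\leq C$. We have $|DW|\leq|D^2\vp|$ and
\[
L(X^k\vp_k)=X^kL\vp_k+\vp_kLX^k-2a^{ij}(D_iX^k)\vp_{kj}.
\]
So \eqref{Lu} and \eqref{LW} give
\[
|Lz|\leq C(1+|D^2\vp|),\qquad -LW\geq c|D^2\vp|^2-C.
\]
Let $y$ be either of the functions
\[
\sup_{Q_{4R}}z-z+R,\qquad z-\inf_{Q_{4R}}z+R .
\]
In $Q_{4R}$ we have $R\leq y\leq C$ and $|Ly|=|Lz|$. By \eqref{quot},
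\begin{equation}\label{super}
P\Big(\frac yW\Big)\geq cR|D^2\vp|^2-C|D^2\vp|-C\geq-\frac CR .
\end{equation}

Write $\eta(R)=\osc_{Q_R}z$. The two choices of $y$ add up to more than $\eta(4R)$. So one of them is at least $\eta(4R)/2$ on at least half of $Q_R^-$. For this choice apply \eqref{WH} to $y/W$, with $k=C/R$. Since $1\leq W\leq\Lambda$, we get
\[
c\,\eta(4R)\leq\inf_{Q_R}y+R\leq\eta(4R)-\eta(R)+2R .
\]
Thus $\eta(R)\leq4^{-\gamma}\eta(4R)+2R$ for some fixed $\gamma\in(0,1)$. Iteration gives $\eta(R)\leq C(R/R_0)^\gamma$. Hence $u$ and $D\vp$ are bounded in $C^{\gamma,\gamma/2}(N\times[\tau,T))$, for every $\tau$.

Now read \eqref{eq} as the linear equation
\[
\vp_t-a^{ij}\vp_{ij}=u+\frac{W^2}u-b(\vp).
\]
Its coefficients and right side are bounded in $C^{\gamma,\gamma/2}(N\times[\tau/2,T))$. The Schauder estimate, applied to $\vp-\vp(x_0,t_0)$ on $Q_{2R_0}$, finishes the proof.
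\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LT}]
Suppose that the maximal time $T$ for \eqref{eq} is finite. By Lemmas \ref{lm:first} and \ref{lm:reg}, $\vp$ is bounded in $C^{2+\gamma,1+\gamma/2}(N\times[T/2,T))$ and takes values in a compact subset of $\Phi(\R^+)$. The denominator in \eqref{eq} equals $W^2/u$, so it has a positive lower bound. Differentiating \eqref{eq} repeatedly and applying the Schauder estimate therefore bounds every derivative of $\vp$ near $t=T$. So $\vp(\cdot,t)$ converges smoothly as $t\to T$, and the limit graph has $H=W/(hu)>0$. Short time existence continues the solution past $T$, a contradiction. Hence \eqref{eq} has a solution on $[0,\infty)$, and its graphs are starshaped and mean convex.
\end{proof}

\section{High regularity when $h''(r)>0$}
Lower bounds for $H$ that do not involve the initial curvature go back to Huisken--Ilmanen \cite{HI08}. Following Li--Wei \cite{LW17}, Zhou proved one in warped products by an integral truncation argument \cite[Theorem 4.1]{Zhou}. In Euclidean space a maximum principle proof is due to Choi--Daskalopoulos \cite{CD21}; see also \cite{GWZ26}. In the present setting it suffices to integrate \eqref{umax}.

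\begin{theorem}\label{thm:low}
Assume $\Ric_N\geq(m-1)\rho\sigma$, and $h'>0$, $h''>0$, $hh''-h'^2+\rho\geq0$ on $\R^+$. Let $\Sigma_0$ be starshaped and mean convex with $0<R_1\leq\omega\leq R_2$. Given $T>0$, let $h_0$ be the infimum of $h''/h$ on $h^{-1}[R_1,R_2e^{T/m}]$. Then
\begin{equation}\label{Hlow}
H\geq m\sqrt{h_0}\,\frac{R_1}{R_2}\sqrt{1-e^{-2t/m}}\qquad\text{on }\Sigma_t,\quad 0<t\leq T.
\end{equation}
\end{theorem}

\begin{Rem}
Since $m(1-e^{-2t/m})\geq2e^{-2/m}\min\{t,1\}$, \eqref{Hlow} implies Zhou's bound $H\geq e^{-1/m}\sqrt{mh_0}\,R_1R_2^{-1}\min\{\sqrt{t/2},1\}$. For $h=\cosh r$ and $N$ flat, the flows of the slices $r=r_0$ approach equality in \eqref{Hlow} as $r_0\to0$.
\end{Rem}

\begin{proof}
At the extrema of $r$ we have $\omega=h$. So $R_1\leq h\leq R_2$ on $\Sigma_0$, and \eqref{height} holds.

As in \cite{HI08,Zhou}, we next bound $\omega$ from below. Put $q=a^{ij}\vp_i\vp_j=1-W^{-2}$, and note that $dh/d\vp=hh'$. At a spatial minimum of $\omega$ we have $W_i=Wh'\vp_i$, so $L\vp=2/u-mh'+2h'q$ by \eqref{eq}. At this point the chain rule gives
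\[
\frac{Lh}h=h'L\vp-(h'^2+hh'')q=\frac{2h'}u-mh'^2+(h'^2-hh'')q .
\]
Also $mS\geq(a^{ij}\vp_{ij})^2=(mh'-W^2/u)^2$, so \eqref{LW} gives
\[
-\frac{LW}W\geq\frac{W^2}{mu^2}-\frac{2h'}u+mh'^2(1-q)+\big(mhh''+(m-1)\rho\big)q .
\]
By \eqref{quot} the left sides add up to $P\omega/\omega$. Hence, at the minimum,
\[
\frac{W^2}{u^2}\frac{\omega_t}{\omega}\geq\frac{P\omega}\omega\geq\frac{W^2}{mu^2}+(m-1)(hh''-h'^2+\rho)q\geq\frac{W^2}{mu^2}.
\]
Therefore $\omega\geq R_1e^{t/m}$.

Since $b'W^{-2}=m\omega^2h''/h\geq mh_0R_1^2e^{2t/m}$, integration of \eqref{umax} gives
\[
u^{-2}\geq m^2h_0R_1^2(e^{2t/m}-1).
\]
Now \eqref{Hlow} follows from $H=1/(u\omega)$ and $\omega\leq h\leq R_2e^{t/m}$.
\end{proof}

\section{Long time behaviors when $h'(r)$ is bounded}
Lemma \ref{lm:reg} allows $T=\infty$, so it also gives \cite[Theorem 5.1]{Zhou}. Starshapedness of the initial hypersurface is implicit there, and we state it explicitly.

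\begin{theorem}\label{thm:asym}
Assume $\Ric_N>0$, $0<h'\leq C_0$ and $0\leq h^{1+\alpha}h''\leq C_0$ for some $\alpha,C_0>0$. Let $\Sigma_t$ be the flow of a starshaped, mean convex hypersurface. Then there is $\beta>0$ such that, uniformly on $N$ as $t\to\infty$,
\begin{enumerate}
\item $e^{-t/m}h(r)=(|\Sigma_0|/|N|)^{1/m}+O(e^{-\beta t})$;
\item $|D\vp|+|D^2\vp|=O(e^{-\beta t})$;
\item $|h^i_j-\frac{h'}h\delta^i_j|=\frac{h'}h\,O(e^{-\beta t})$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $b\leq mC_0$, and $b'\leq mC_0h^{-\alpha}\leq Ce^{-\alpha t/m}$ by \eqref{height}. So \eqref{umax} and \eqref{umin} bound $u$ and $u^{-1}$ on $[0,\infty)$. Then \eqref{Wmax} shows first that $W$ is bounded, and next that $|D\vp|$ decays exponentially. By Lemma \ref{lm:reg}, $D\vp(\cdot,t)$ is bounded in $C^{1,\gamma}(N)$ for $t\geq1$. The interpolation inequality
\[
\|D^2\vp\|_{C^0}\leq C\|D\vp\|_{C^0}^{\gamma/(1+\gamma)}\|D\vp\|_{C^{1,\gamma}}^{1/(1+\gamma)}
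\]
proves (2). Conclusion (3) follows from (2) and \eqref{sff}, since $h'(r)\geq h'(\min_{\Sigma_0}r)>0$.

The first variation of area gives $|\Sigma_t|=e^t|\Sigma_0|$, that is,
\[
\int_N(e^{-t/m}h)^m\,W\,d\sigma=|\Sigma_0| .
\]
So $(e^{-t/m}h)^mW=|\Sigma_0|/|N|$ at some point of $N$. Both $W-1$ and $|D\log h|=h'|D\vp|$ are $O(e^{-\beta t})$, and (1) follows.
\end{proof}

\section{Some Remarks}
\begin{enumerate}
\item In the product metric $ds^2+\sigma$, the function $z/W$ is the normal component of the vertical variation $z$. Identity \eqref{quot} is thus related to the fact, exploited in \cite{HI08}, that in Euclidean space the speed and the support function solve the same linear equation. The point here is to use it for H\"older estimates as well as for supremum bounds.
\item The passage from a weak Harnack inequality to decay of oscillation is classical. Absorbing errors into a term $|D^2\vp|^2$, as in \eqref{super}, is in the spirit of the H\"older gradient estimate of Ladyzhenskaya and Ural'tseva for quasilinear equations; see \cite[Chapter 13]{GT}.
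\item Zhou also combines his lower bound for $H$ with an approximation argument to start the flow from $C^1$ hypersurfaces. We have not revisited that application.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{CMXX} L.~Chen, J.~Mao, N.~Xiang and C.~Xu, \emph{Inverse mean curvature flow inside a cone in warped products}, arXiv:1705.04865.
\bibitem{CD21} B.~Choi and P.~Daskalopoulos, \emph{Evolution of noncompact hypersurfaces by inverse mean curvature}, Duke Math. J. 170 (2021), 2755--2803.
\bibitem{GWZ26} C.~Gao, Y.~Wei and R.~Zhou, \emph{Higher regularity of the inverse anisotropic mean curvature flow}, arXiv:2607.02067.
\bibitem{Ger90} C.~Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres}, J. Differential Geom. 32 (1990), 299--314.
\bibitem{Ger06} C.~Gerhardt, \emph{Curvature Problems}, International Press, 2006.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
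\bibitem{HI08} G.~Huisken and T.~Ilmanen, \emph{Higher regularity of the inverse mean curvature flow}, J. Differential Geom. 80 (2008), 433--451.
\bibitem{KS80} N.~V.~Krylov and M.~V.~Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.
\bibitem{LW17} H.~Li and Y.~Wei, \emph{On inverse mean curvature flow in Schwarzschild space and Kottler space}, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1212.4218.
\bibitem{Lie96} G.~M.~Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{Mar13} T.~Marquardt, \emph{Inverse mean curvature flow for star-shaped hypersurfaces evolving in a cone}, J. Geom. Anal. 23 (2013), 1303--1313.
\bibitem{Mul16} T.~Mullins, \emph{On the inverse mean curvature flow in warped product manifolds}, arXiv:1610.05234.
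\bibitem{Sch19} J.~Scheuer, \emph{Inverse curvature flows in Riemannian warped products}, J. Funct. Anal. 276 (2019), 1097--1144.
\bibitem{Urb90} J.~Urbas, \emph{On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures}, Math. Z. 205 (1990), 355--372.
\bibitem{Zhou} H.~Zhou, \emph{Inverse mean curvature flows in warped product manifolds}, J. Geom. Anal. 28 (2018), 1749--1772; arXiv:1609.09665.
\end{thebibliography}
\end{document}
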